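\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newenvironment{remk}{\noindent{\bf Remark}\hskip 5pt}{\hfill{$\Box$}}

\begin{document}

\title[Holomorphy of the perturbation]
{Holomorphy of the perturbation for the $BC_1$ Inozemtsev system: the power series method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takemura's theorem that the eigenstates of the trigonometric $BC_1$ model deform holomorphically to eigenstates of the Inozemtsev model.
It rests on one geometric series and the implicit function theorem for one scalar equation.
\end{abstract}

\maketitle

\section{Introduction}

The Inozemtsev model is an elliptic member of the Calogero-Moser-Sutherland family of integrable quantum systems.
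For one particle, its eigenvalue equation is the Heun equation in elliptic form \cite{OS}.
When the nome $p$ tends to zero, the model becomes trigonometric and is solved by Jacobi polynomials.

Takemura proved that these eigenstates and their eigenvalues continue holomorphically to small $p$ \cite[Theorem 5.1]{Tak1}.
His proof develops a Bethe Ansatz for the Heun equation, computes the trigonometric limit of the spectral polynomial, and follows the Bethe roots as $p$ varies.

A second proof, valid for more general coupling constants, was given in \cite{Tak2} by the method of Komori and Takemura \cite{KT}.
It uses completeness of the Jacobi polynomials, essential self-adjointness, compactness of the resolvent and the Kato-Rellich theory \cite{Kat}.
This yields holomorphy with values in $L^2$, and a further argument is needed for convergence on compact sets.

In this paper we prove the theorem with neither the Bethe Ansatz nor spectral theory.
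We expand in powers of $w=\sin^2\pi x$.
The trigonometric Hamiltonian is then a diagonal operator plus an operator which lowers the degree by one.
Our key observation is that the lowering part is \emph{small} relative to the diagonal part, if power series are measured on a \emph{large} disc.
It can therefore be treated as part of the perturbation, and only a diagonal operator has to be inverted.
A geometric series solves the equations for all powers of $w$ but one.
At $p=0$ the remaining equation reads $\delta=0$, where $\delta$ is the shift of the eigenvalue, so the implicit function theorem applies at once.

The triangularity that we use goes back to Sutherland \cite{Su}, and the reduction to a scalar equation is the classical one of Lyapunov-Schmidt and Brillouin-Wigner.
The closest use of this reduction is due to Langmann \cite{Lan}, who expands in functions built from a kernel identity and proves convergence in the Lam\'e case for non-integer coupling.
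Integer couplings are resonant in his expansion, whereas no resonance occurs in ours.
Related ideas appear in Volkmer's study of Lam\'e's equation through tridiagonal operators on $\ell^2$ \cite{Vol}, and in the work of Langmann, Noumi and Shiraishi \cite{LNS}, who treat the Ruijsenaars model by majorants and an integral transform.

The plan is as follows.
In section \ref{sec:trig}, we write the Hamiltonian in the variable $w$.
In section \ref{sec:pert}, we prove the main theorem (Theorem \ref{thm:main}) and deduce convergence of the perturbation series.
Section \ref{sec:BA} is a supplement on which the main proof does not depend. It gives a brief derivation, by classical means, of the Bethe Ansatz theorem of \cite{Tak1}.
Section \ref{sec:com} contains comments, and the appendix lists the standard formulae that we use.

\section{The Hamiltonian and its trigonometric limit} \label{sec:trig}

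Let $\wp(x)$ have periods $(2\omega_1,2\omega_3)$, and set $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$.
The $BC_1$ Inozemtsev Hamiltonian is
\begin{equation}
H=-\frac{d^2}{dx^2}+U(x),\qquad U(x)=\sum_{i=0}^3 \gamma_i\,\wp(x+\omega_i),\qquad \gamma_i=l_i(l_i+1).
\end{equation}
In this section and the next we work in the setting of \cite[Theorem 5.1]{Tak1}:
\[
l_0,l_1\in\Zint_{\geq0},\quad l_2=l_3=0,\quad (2\omega_1,2\omega_3)=(1,\tau),\quad p=e^{2\pi\sqrt{-1}\tau}.
\]
By (\ref{wp}), for $|p|e^{2\pi|\mathrm{Im}\,x|}<1$ we have $H=H_T-C_T+4\pi^2W(p)$, where
\begin{align}
&H_T=-\frac{d^2}{dx^2}+\frac{\pi^2\gamma_0}{\sin^2\pi x}+\frac{\pi^2\gamma_1}{\cos^2\pi x},\qquad C_T=\frac{\pi^2}{3}(\gamma_0+\gamma_1),\\
&W(p)=2\sum_{n=1}^\infty\frac{np^n}{1-p^n}\Bigl(\gamma_0+\gamma_1-\bigl(\gamma_0+(-1)^n\gamma_1\bigr)\cos2\pi nx\Bigr). \label{W}
\end{align}

Set
\[
\Phi(x)=(\sin\pi x)^{l_0+1}(\cos\pi x)^{l_1+1},\qquad w=\sin^2\pi x,\qquad s=\frac{l_0+l_1+2}{2}.
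\]
Direct differentiation gives
\begin{align*}
\Phi^{-1}H_T\Phi&=-\frac{d^2}{dx^2}-2\pi\bigl((l_0+1)\cot\pi x-(l_1+1)\tan\pi x\bigr)\frac{d}{dx}+4\pi^2s^2\\
&=4\pi^2\Bigl(\bigl(w\tfrac{d}{dw}+s\bigr)^2-B\Bigr),\qquad B=w\tfrac{d^2}{dw^2}+\bigl(l_0+\tfrac32\bigr)\tfrac{d}{dw}.
\end{align*}
Fix $m\in\Zint_{\geq0}$, and put $D=(w\frac{d}{dw}+s)^2-(m+s)^2$. Then
\begin{equation}
\begin{aligned}
Dw^n&=d_nw^n, & d_n&=(n-m)(n+m+l_0+l_1+2),\\
Bw^n&=\beta_nw^{n-1},\qquad & \beta_n&=n\bigl(n+l_0+\tfrac12\bigr).
\end{aligned}
\label{DB}
\end{equation}
For $E=4\pi^2\bigl((m+s)^2+\delta\bigr)-C_T$, the equation $(H-E)\bigl(\Phi(x)f(w)\bigr)=0$ becomes
\begin{equation}
Df=(B+\delta-W(p))f. \label{eq}
\end{equation}

The operator $D-B$ is triangular on polynomials, and its diagonal entries $d_n$ are distinct.
Hence its polynomial eigenfunctions are the multiples of a single $\psi_n$ of each degree $n$, with $(D-B)\psi_n=d_n\psi_n$.
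By (\ref{DB}), $\psi_n$ is proportional to the Jacobi polynomial ${}_2F_1(-n,n+2s;l_0+\frac32;w)$.
As in \cite{Tak1}, we normalize it to be monic in $\cos2\pi x=1-2w$.

\section{Eigenstates for the $BC_1$ Inozemtsev system} \label{sec:pert}

\subsection{Solution by a geometric series}

Write $[f]_n$ for the coefficient of $w^n$ in a power series $f$. Set
\[
R=3(m+2),\qquad \|f\|=\sum_{n=0}^\infty\bigl|[f]_n\bigr|\,R^n .
\]
The series of finite norm form a Banach space $\mathcal A$ of holomorphic functions on $|w|<R$, and $\|fg\|\leq\|f\|\,\|g\|$.

The function $c_n=\cos2\pi nx$ is a polynomial of degree $n$ in $w$.
From $c_0=1$, $c_1=1-2w$ and $c_{n+1}=(2-4w)c_n-c_{n-1}$ we get $\|c_n\|\leq(4R+3)^n$.
Thus (\ref{W}) defines a holomorphic $\mathcal A$-valued function on $|p|<1/(4R+3)$, with $W(0)=0$.

\begin{prop} \label{prop:key}
Equation (\ref{eq}) has a solution $\delta=\delta(p)\in\Cplx$, $f=f(p)\in\mathcal A$ which is holomorphic near $p=0$ and satisfies $[f(p)]_m=1$, $\delta(0)=0$ and $f(0)=(-2)^{-m}\psi_m$.
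\end{prop}

\begin{proof}
Let $G$ act on power series term by term by
\[
Gw^n=w^n/d_n\quad(n\neq m),\qquad Gw^m=0 .
\]
For $n\neq m$, formula (\ref{DB}) gives
\[
|d_n|\geq3,\qquad
\left|\frac{\beta_{n+1}}{d_n}\right|=\frac{n+1}{|n-m|}\cdot\frac{n+l_0+\frac32}{n+m+l_0+l_1+2}\leq m+2 .
\]
Since $GB$ lowers the degree by one, the operator norms on $\mathcal A$ satisfy
\[
\|G\|\leq\frac13,\qquad \|GB\|\leq\frac{m+2}{R}=\frac13 .
\]
Near $(\delta,p)=(0,0)$ we have $|\delta|+\|W(p)\|\leq1$, so $K=G(B+\delta-W(p))$ has norm at most $2/3$.
The series
\begin{equation}
f=w^m+Kw^m+K^2w^m+\cdots \label{geom}
\end{equation}
therefore converges uniformly to a holomorphic $\mathcal A$-valued function of $(\delta,p)$.

Put $h=(B+\delta-W(p))f$. Then $f=w^m+Gh$, whence
\[
[f]_m=1,\qquad Df=h-[h]_mw^m .
\]
So (\ref{eq}) holds as soon as the holomorphic function
\[
F(\delta,p)=[h]_m=\delta+\beta_{m+1}[f]_{m+1}-[W(p)f]_m
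\]
vanishes.

For $p=0$ the operator $K$ does not raise degrees, so $f$ is a monic polynomial of degree $m$, and
\[
F(\delta,0)=\delta .
\]
By the implicit function theorem, $F(\delta(p),p)=0$ for a holomorphic function $\delta(p)$ with $\delta(0)=0$.
Let $f(p)$ be the series (\ref{geom}) at $\delta=\delta(p)$.
Then $f(0)$ is monic of degree $m$ and $(D-B)f(0)=0$, so $f(0)=(-2)^{-m}\psi_m$.
\end{proof}

\subsection{Holomorphy of the perturbation}

Returning to the variable $x$, we obtain \cite[Theorem 5.1]{Tak1} in the following form.

\begin{thm} \label{thm:main}
Let $l_0,l_1,m\in\Zint_{\geq0}$ and $l_2=l_3=0$.
There exist $\epsilon>0$, a holomorphic function $E_m(p)$ on $|p|<\epsilon$, and a holomorphic function $g_m(x,p)$ on
\[
\Omega=\bigl\{(x,p)\in\Cplx^2 \;\big|\; |p|<\epsilon,\ |p|e^{2\pi|\mathrm{Im}\,x|}<1\bigr\}
\]
with the following properties.

(i) For each $p$, the function $g_m(\cdot,p)$ is a non-zero eigenfunction of $H$ with eigenvalue $E_m(p)$, and $\int_0^1|g_m(x,p)|^2dx<\infty$.

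(ii) As $p\to0$,
\[
E_m(p)\to\pi^2(l_0+l_1+2+2m)^2-C_T,\qquad g_m(x,p)\to\Phi(x)\psi_m ,
\]
the latter uniformly on compact sets of $x\in\Cplx$.
\end{thm}

\begin{proof}
Choose $y>0$ such that $|\sin^2\pi x|<R$ for $|\mathrm{Im}\,x|<2y$.
Choose $\epsilon<e^{-4\pi y}$ such that Proposition \ref{prop:key} holds for $|p|<\epsilon$. Set
\[
E_m(p)=4\pi^2\bigl((m+s)^2+\delta(p)\bigr)-C_T,\qquad
g_m(x,p)=(-2)^m\Phi(x)f(p)\big|_{w=\sin^2\pi x}.
\]
Then $g_m$ is holomorphic for $|\mathrm{Im}\,x|<2y$, $|p|<\epsilon$, and $Hg_m=E_m(p)g_m$ by (\ref{eq}).
It is non-zero because $[f(p)]_m=1$, and it is square-integrable because it is continuous on $[0,1]$.

On the parts $\pm\mathrm{Im}\,x>0$ of $\Omega$, the linear equation $Hg=E_m(p)g$ has coefficients holomorphic in $(x,p)$, and $x$ ranges over a strip for each $p$.
Solving it with the Cauchy data of $g_m$ at $x=\pm\sqrt{-1}\,y$ continues $g_m$ holomorphically to $\Omega$.
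Since $\Omega$ is an open set containing $\Cplx\times\{0\}$, assertion (ii) follows from the values of $\delta(0)$ and $f(0)$.
\end{proof}

\begin{remk}
For $p\neq0$ every solution of $Hg=Eg$ is meromorphic on $\Cplx$ (see section \ref{sec:complete}).
Continuation along paths, as in the last step, shows that $g_m(x,p)$ is holomorphic in $(x,p)$ wherever $|p|<\epsilon$ and $x$ is not a pole of $U$.
\end{remk}

\subsection{The algorithm of the perturbation}

The Rayleigh-Schr\"odinger algorithm produces formal series $\tilde E(p)$ and $v(p)=\Phi\cdot(\psi_m+\sum_{k\geq1}\varphi_kp^k)$, with polynomials $\varphi_k(w)$, such that
\begin{equation}
Hv(p)=\tilde E(p)v(p),\qquad \int_0^1v(p)^2dx=\int_0^1(\Phi\psi_m)^2dx . \label{formal}
\end{equation}
Its coefficients are real, so the second condition is the usual $L^2$ normalization.
We now recover \cite[Corollary 5.2]{Tak1}.

\begin{cor}
The series $\tilde E(p)$ converges for small $|p|$.
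On each compact set of $x$, the series $v(p)$ converges uniformly for small $|p|$.
\end{cor}

\begin{proof}
The coefficient of $p^k$ in $W(p)$ has degree at most $k$ in $w$.
By (\ref{geom}), the coefficient of $p^k$ in $f(p)$ is then a polynomial of degree at most $m+k$.
Put $N(p)=\int_0^1g_m^2dx\big/\int_0^1(\Phi\psi_m)^2dx$, which is holomorphic with $N(0)=1$.
The Taylor series of $E_m(p)$ and $N(p)^{-1/2}g_m(x,p)$ converge as stated and solve (\ref{formal}).

It remains to check that (\ref{formal}) has only one solution.
Suppose that two solutions agree below the order $p^k$, and differ by $(e,\Phi\varphi)$ at that order. Then
\[
4\pi^2(D-B)\varphi=e\psi_m,\qquad \int_0^1\Phi^2\varphi\psi_m\,dx=0 .
\]
Expanding $\varphi$ in the $\psi_n$, the first equation gives $e=0$ and $\varphi\in\Cplx\psi_m$. The second then gives $\varphi=0$.
\end{proof}

\section{Bethe Ansatz equation} \label{sec:BA}

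Although we have not needed it, the Bethe Ansatz theorem \cite[Theorem 3.12]{Tak1} also has a brief proof.
The method is that of Hermite and Picard (see \cite[Chapter XXIII]{WW}), which Gesztesy and Weikard applied to these potentials \cite{GW}, and we claim no novelty for it.
In this section the periods and $l_0,\dots,l_3\in\Zint_{\geq0}$ are arbitrary, and $l=l_0+l_1+l_2+l_3$.

\subsection{The equations for the Bethe roots}

Let $S=\{t_1,\dots,t_l,\omega_0,\dots,\omega_3\}$ consist of points distinct modulo periods.
Give them the weights $n_{t_j}=1$ and $n_{\omega_i}=-l_i$, so that $\sum_an_a=0$.
For $b\in\Cplx$ set
\begin{equation}
\Lambda(x)=e^{bx}\prod_{a\in S}\sigma(x+a)^{n_a},\qquad u=\frac{\Lambda'}{\Lambda}=b+\sum_{a\in S}n_a\zeta(x+a). \label{BV}
\end{equation}
Because the weights have sum zero,
\[
\Bigl(\sum_an_a\zeta(x+a)\Bigr)^2=-\sum_{\{a,a'\}}n_an_{a'}\bigl(\zeta(x+a)-\zeta(x+a')\bigr)^2 ,
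\]
where $\{a,a'\}$ runs over unordered pairs of distinct points of $S$.
Expanding each square by (\ref{add}), and using $\sum_an_a(n_a-1)\wp(x+a)=U(x)$, we find
\[
\frac{\Lambda''}{\Lambda}=u'+u^2=U(x)-E_S+2\sum_an_ar_a\zeta(x+a),
\]
where
\[
r_a=b+\sum_{a'\neq a}n_{a'}\zeta(a'-a),\qquad
E_S=-b^2+\sum_{\{a,a'\}}n_an_{a'}\bigl(\wp(a-a')-\zeta(a-a')^2\bigr).
\]
The functions $\zeta(x+a)$ have distinct poles.
Hence $\Lambda$ is an eigenfunction of $H$ exactly when $n_ar_a=0$ for all $a$, and the eigenvalue is then $E_S$.
The notation of \cite{Tak1} is recovered by putting $b=c+\sum_{i=1}^3l_i\eta_i$ and using $\zeta(\omega_i-\omega_k)=\eta_i-\eta_k$ for $i\neq k$, where $\eta_0=0$ and $\eta_i=\zeta(\omega_i)$ for $i=1,2,3$.

\subsection{Existence of a basis of Bethe vectors} \label{sec:complete}

Suppose that the equation
\begin{equation}
u'+u^2=U-E \label{Ric}
\end{equation}
has an elliptic solution $u$ which is not odd.
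Comparing polar parts, we see that the poles of $u$ are simple.
The residue is $-l_i$ or $l_i+1$ at $\omega_i$, and it is $1$ at every other pole.
So $\Lambda=\exp\int u\,dx$ is meromorphic, and $\Lambda(x)$, $\Lambda(-x)$ solve $Hg=Eg$.
Their Wronskian is, up to sign, $(u(x)+u(-x))\Lambda(x)\Lambda(-x)$, so it is a non-zero constant.
They cannot both vanish at $\omega_i$, and hence the residue there is $-l_i$.
As the residues have sum zero, $u$ has exactly $l$ further poles $-t_1,\dots,-t_l$.
By Liouville's theorem $u$ has the form (\ref{BV}).

Such a solution $u$ exists for all but finitely many $E$.
Indeed, $U$ is even about $\omega_i$ and the exponents $-l_i$, $l_i+1$ differ by an odd integer.
The Frobenius series therefore contain no logarithms, and all solutions of $Hg=Eg$ are meromorphic.
Let $g$ be a common eigenvector of the translations by $2\omega_1$ and $2\omega_3$. Then $u=g'/g$ is an elliptic solution of (\ref{Ric}).
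If $u$ is odd, then $g(-x)=\pm g(x)$, and both multipliers are $\pm1$.
In that case $g$ has periods $(4\omega_1,4\omega_3)$, and its poles lie on $\omega_1\Zint+\omega_3\Zint$ and have order at most $l$.
Such functions form a finite-dimensional space, which contains eigenfunctions for only finitely many $E$.

In \cite{Tak1} the exceptional values are described by the spectral polynomial $Q(E)$.
By definition, it is the constant value of $\Xi^2(E-U)+\frac12\Xi\Xi''-\frac14(\Xi')^2$ for a certain even elliptic function $\Xi$ of $x$.
If $Q(E)\neq0$, substitution shows that $u=\bigl(\Xi'+2\sqrt{-Q(E)}\bigr)/(2\Xi)$ solves (\ref{Ric}), and it is not odd.
We have proved the following statement.

\begin{thm}
The function $\Lambda$ in (\ref{BV}) is an eigenfunction of $H$ if and only if $n_ar_a=0$ for all $a\in S$, and its eigenvalue is $E_S$.
For all but finitely many $E$, and whenever $Q(E)\neq0$, the equation $Hg=Eg$ has a basis of solutions $\Lambda(x)$, $\Lambda(-x)$ of this form.
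\end{thm}

\section{Comments} \label{sec:com}

\subsection{}
Proposition \ref{prop:key} needs neither integrality nor reality of the coupling constants.
Let $l_0,\dots,l_3$ be complex, and assume only that $d_n\neq0$ for $n\neq m$.
Then $\sup_{n\neq m}|1/d_n|$ and $\kappa=\sup_{n\neq m}|\beta_{n+1}/d_n|$ are finite, so the proof goes through with any $R>\max(1,3\kappa)$.
If $l_2$ or $l_3$ is non-zero, we use (\ref{wp2}), take $q=e^{\pi\sqrt{-1}\tau}$ as the parameter, and set $C_T=\frac{\pi^2}{3}\sum_i\gamma_i$.
This gives eigenfunctions $\Phi(x)f(\sin^2\pi x)$ on $0<x<1/2$, with $f$ holomorphic for $|w|<R$ and small $|q|$.

\subsection{}
One could also follow classical Sturm-Liouville theory and apply the implicit function theorem to the Wronskian of the Frobenius solutions at $x=0$ and $x=1/2$.
That requires holomorphic dependence of these singular solutions on the parameters, and a proof that the zero is simple, by Green's formula or by a connection formula.
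Here the series (\ref{geom}) is regular at both endpoints from the start, and simplicity is the identity $F(\delta,0)=\delta$.

\subsection{}
Like the theorem of \cite{Tak1}, our result is local in $p$.
Completeness of the eigenstates and their continuation along $-1<p<1$ are further results, for which we refer to \cite{Tak2}.

\appendix
\section{}

We use the Weierstrass functions $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ as in \cite[Chapter XX]{WW}.
They satisfy
\begin{equation}
\bigl(\zeta(x+a)-\zeta(x+a')-\zeta(a-a')\bigr)^2=\wp(x+a)+\wp(x+a')+\wp(a-a'). \label{add}
\end{equation}
For the periods $(1,\tau)$, with $q=e^{\pi\sqrt{-1}\tau}$ and $p=q^2$, we have
\begin{align}
\wp(x)&=\frac{\pi^2}{\sin^2\pi x}-\frac{\pi^2}{3}+8\pi^2\sum_{n=1}^\infty\frac{np^n}{1-p^n}(1-\cos2\pi nx), \label{wp}\\
\wp\Bigl(x+\frac\tau2\Bigr)&=-\frac{\pi^2}{3}+8\pi^2\sum_{n=1}^\infty\frac{nq^n}{1-q^{2n}}(q^n-\cos2\pi nx). \label{wp2}
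\end{align}
These series converge locally uniformly for $|p|e^{2\pi|\mathrm{Im}\,x|}<1$ and $|q|e^{2\pi|\mathrm{Im}\,x|}<1$ respectively.

\begin{thebibliography}{99}

\bibitem{GW} F. Gesztesy and R. Weikard, Treibich-Verdier potentials and the stationary (m)KdV hierarchy, \emph{Math. Z.} \textbf{219} (1995), 451--476.

\bibitem{Kat} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{KT} Y. Komori and K. Takemura, The perturbation of the quantum Calogero-Moser-Sutherland system and related results, \emph{Comm. Math. Phys.} \textbf{227} (2002), 93--118; arXiv:math/0009244.

\bibitem{Lan} E. Langmann, Explicit solution of the (quantum) elliptic Calogero-Sutherland model, \emph{Ann. Henri Poincar\'e} \textbf{15} (2014), 755--791; arXiv:math-ph/0401029.

\bibitem{LNS} E. Langmann, M. Noumi and J. Shiraishi, Construction of eigenfunctions for the elliptic Ruijsenaars difference operators, arXiv:2012.05664.

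\bibitem{OS} T. Oshima and H. Sekiguchi, Commuting families of differential operators invariant under the action of a Weyl group, \emph{J. Math. Sci. Univ. Tokyo} \textbf{2} (1995), 1--75.

\bibitem{Su} B. Sutherland, Exact results for a quantum many-body problem in one dimension II, \emph{Phys. Rev. A} \textbf{5} (1972), 1372--1376.

\bibitem{Tak1} K. Takemura, The Heun equation and the Calogero-Moser-Sutherland system I: the Bethe Ansatz method, \emph{Comm. Math. Phys.} \textbf{235} (2003), 467--494; arXiv:math/0103077.

\bibitem{Tak2} K. Takemura, The Heun equation and the Calogero-Moser-Sutherland system II: perturbation and algebraic solution, \emph{Electron. J. Differential Equations} \textbf{2004}, no. 15, 1--30; arXiv:math/0112179.

\bibitem{Vol} H. Volkmer, Eigenvalue problems for Lam\'e's differential equation, \emph{SIGMA} \textbf{14} (2018), 131, 21 pages.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, fourth edition, Cambridge University Press, 1927.

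\end{thebibliography}

\end{document}
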